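\documentclass[11pt,oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\usepackage[totalwidth=14cm,totalheight=21cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\h}{\mathbb{H}}
\newcommand{\AdS}{\mathrm{AdS}}
\newcommand{\PSL}{\mathrm{PSL}(2,\R)}
\newcommand{\SU}{\mathrm{SU}(1,1)}
\newcommand{\Teich}{\mathcal{T}}
\newcommand{\MQ}{\mathcal{MQ}}
\newcommand{\LP}{\mathcal{GH}^{\mathcal{LP}}}
\newcommand{\mm}{\mathbf{m}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\Hess}{\operatorname{Hess}}
\renewcommand{\Re}{\operatorname{Re}}

\title[Wild AdS structures via Gauss--Bonnet]{Wild anti-de Sitter structures \\ via the Gauss--Bonnet formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

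\begin{document}

\begin{abstract}
Let $\Sigma$ be a punctured surface with $\chi(\Sigma)<0$. Tamburelli proved that wild globally hyperbolic maximal anti-de Sitter structures on $\Sigma\times\R$ are parameterised both by meromorphic quadratic differentials with poles of order at least $3$ and by pairs of crowned hyperbolic surfaces. We give a short proof of this theorem. An inequality between visual angles determines the images of the Gauss maps of a maximal surface from its boundary at infinity, and the Gauss--Bonnet formula then counts the light-like segments at each end.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

By a theorem of Mess (\cite{Mess}), a globally hyperbolic maximal (GHM) anti-de Sitter three-manifold with closed Cauchy surface of genus at least $2$ amounts to a pair of hyperbolic metrics on that surface. Krasnov and Schlenker (\cite{KS}) showed that it also amounts to a complex structure and a holomorphic quadratic differential, which are the embedding data of its maximal Cauchy surface.

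Tamburelli (\cite{Wild}) extended both descriptions to an oriented surface $\Sigma$ with punctures $p_1,\dots,p_N$ and $\chi(\Sigma)<0$, for differentials with higher order poles. The purpose of this paper is to give a simpler proof of his result, which has three parts. The first one produces the maximal surface.

\medskip
{\bf Theorem A.} {\it Let $h$ be a complete hyperbolic metric of finite area on $\Sigma$, and let $q$ be a holomorphic quadratic differential on $(\Sigma,h)$ with a pole of order $n_i\geq3$ at each $p_i$. Up to isometries of $\AdS_3$, there is exactly one complete conformal maximal embedding $\sigma:\tilde\Sigma\to\AdS_3$ with second fundamental form $\Re q$. It is equivariant under a representation $\rho=(\rho_l,\rho_r):\pi_1(\Sigma)\to\PSL\times\PSL$, and its principal curvatures lie in $(-1,1)$.}

\medskip
The second part describes this surface at infinity. We write $\Lambda_\rho\subset\partial_\infty\AdS_3=S^1\times S^1$ for the closure of the set of pairs of attracting fixed points of $(\rho_l(\gamma),\rho_r(\gamma))$, $\gamma\neq1$.

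\medskip
{\bf Theorem B.} {\it The two Gauss maps of $\sigma$ induce diffeomorphisms from $\Sigma$ onto crowned hyperbolic surfaces, with holonomies $\rho_l$ and $\rho_r$ and with $n_i-2$ boundary cusps at $p_i$. The boundary at infinity of $\sigma(\tilde\Sigma)$ is an achronal circle, made of $\Lambda_\rho$ and of a $\rho$-invariant family of light-like polygonal ends. The polygonal ends at $p_i$ have $2(n_i-2)$ vertices per period.}

\medskip
The quotient by $\rho$ of the domain of dependence of this circle is a GHM structure $\Psi(h,q)$ on $\Sigma\times\R$, and the structures so obtained are called \emph{wild}. Let $\MQ_{\geq3}(\Sigma)$ be the space of pairs $(h,q)$ as in Theorem A. Let $\LP(\Sigma)$ be the space of all GHM structures whose holonomy and boundary curve have the form described in Theorem B.

\medskip
{\bf Theorem C.} {\it The map $\Psi:\MQ_{\geq3}(\Sigma)\to\LP(\Sigma)$ is a homeomorphism. The wild structures with pole orders $n_1,\dots,n_N$ form a space homeomorphic to
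\[
\big(\Teich(\mm)\times\Teich(\mm)\big)/\Z^N,\qquad \mm=(n_1-2,\dots,n_N-2),
\]
where $\Teich(\mm)$ is the Teichm\"uller space of crowned hyperbolic surfaces with $m_i$ boundary cusps at the $i$-th end, and $\Z^N$ acts diagonally by relabelling the lifts of the cusps.}

\medskip
Most of the work in \cite{Wild} goes into Theorem B. The induced metric is compared with $|q|$ by a sharp exponential estimate. The frame field is then integrated along rays and across unstable directions, by the method of Dumas and Wolf (\cite{DW}). The holonomy is identified through Gupta's theorem on harmonic maps to crowned surfaces (\cite{Gupta}), and Theorem C uses in addition the uniqueness and compactness results of \cite{Poly}.

We use none of these. Our proof rests on two observations. First, the two projections of an arc of the boundary curve, seen from the two Gauss images of a point of the surface, subtend angles that differ by at most $\pi$. It follows in a few lines that each Gauss map is a diffeomorphism onto a convex domain whose sides correspond to one family of light-like segments of the curve (Proposition \ref{prop:gauss}). Second, the Gauss maps preserve the total angle of an end. This angle is $(n-2)\pi$ at a pole of order $n$ and $m\pi$ at a crown with $m$ cusps, whence Theorem B. Besides textbook material, the proofs rely only on the four classical statements listed in Section \ref{subsec:tools}.

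Several of the ideas have earlier sources. Theorem A follows the standard treatment of the vortex equation (\cite{Wan}, \cite{Li}, \cite{Nie}). Lemma \ref{lm:key} is the anti-de Sitter case of a gradient bound of Labourie and Toulisse (\cite[Theorem 5.5]{LT}); we include a direct proof. Proposition \ref{prop:gauss} is known for quasi-circles (\cite{BS}; see also \cite[Appendix A]{DMSST}), and its analogue in Minkowski space is due to Choi and Treibergs (\cite{CT}). The link between polygons and finite total curvature, in the absence of a group action, appears in \cite{HTTW} for harmonic maps. It also appears in the work of Moriani (\cite{Moriani}), the closest to ours, who characterises the maximal surfaces in $\h^{2,n}$ bounded by finite light-like polygons using renormalisation and the Tits boundary. The maximum principle in Proposition \ref{prop:injective} is adapted from \cite{LTW} and \cite{SST}. Finally, the dictionary between polygonal ends and crowns, and the use of invariance of domain, are taken from \cite{Wild}.

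\subsection*{Outline of the paper}
Section \ref{sec:background} fixes the definitions. Theorems A, B and C are proved in Sections \ref{sec:surface}, \ref{sec:boundary} and \ref{sec:para} respectively.

\section{Background material}\label{sec:background}

The surface $\Sigma$ is connected and has genus $g$ and $N\geq1$ punctures. Since $\chi(\Sigma)<0$, its fundamental group is free and non-abelian. We take the unit disc as a model of $\h^2$, and identify $\PSL$ with $\SU/\pm1$.

\subsection{Anti-de Sitter geometry}
Identify $x=(x_1,x_2)\in\C^2$ with the matrix $\left(\begin{smallmatrix}x_2&x_1\\ \bar x_1&\bar x_2\end{smallmatrix}\right)$, and let $\R^{2,2}$ be this real vector space with the quadratic form
\[
\langle x,x\rangle=|x_1|^2-|x_2|^2=-\det x .
\]
The quadric $\langle x,x\rangle=-1$ is $\SU$, and $\AdS_3$ is its quotient by $\pm1$. The identity component of the isometry group of $\AdS_3$ is $\PSL\times\PSL$, where $(g_l,g_r)$ acts by $x\mapsto g_lxg_r^{-1}$.

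Let $D$ be an open unit hemisphere with polar coordinates $(r,\theta)$. The formula $x=(\sin r\,e^{i\theta},e^{it})/\cos r$ identifies the quadric with $D\times\R/2\pi\Z$, with a metric conformal to $g_D-dt^2$. The future is the direction of increasing $t$. If $d$ denotes the distance in $D$ between the projections of $x$ and $x'$, then
\begin{equation}\label{eq:product}
\langle x,x'\rangle=-1+\frac{\cos d-\cos(t-t')}{\cos r\,\cos r'} .
\end{equation}

The boundary $\partial_\infty\AdS_3$ is the set of null lines. Taking the image and the kernel of a null matrix identifies it equivariantly with $S^1\times S^1$:
\begin{equation}\label{eq:boundary}
[e^{i\theta},e^{it}]\longmapsto(\xi,\eta)=(e^{i(\theta+t)},-e^{i(\theta-t)}).
\end{equation}
Light-like segments are either \emph{horizontal} ($\eta$ constant) or \emph{vertical} ($\xi$ constant). An \emph{achronal circle} is the image of the graph of a $1$-Lipschitz function $t:\partial D\to\R$. Equivalently, it is a closed curve along which $\xi$ and $\eta$ each make one positive, weakly monotone turn. It is a Jordan curve, unless it is the union of one horizontal and one vertical circle.

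\subsection{Complete maximal surfaces}
Let $\sigma:S\to\SU$ be a space-like immersion of a connected surface whose induced metric $I$ is complete. The coordinate $x_1:S\to\C$ does not decrease lengths, so it is a covering. Hence $S$ is the graph of a $1$-Lipschitz function $t:D\to\R$, and we orient it accordingly. The function $t$ extends to $\partial D$. The curve $\hat\Gamma=\{(e^{i\theta},e^{it(\theta)})\}$ projects to an achronal circle $\Gamma$, the \emph{boundary at infinity} of $S$. By \eqref{eq:product} we have $\langle x,x'\rangle\leq-1$ on $S\times S$. Thus $S$ embeds in $\AdS_3$, and
\begin{equation}\label{eq:achronal}
\langle x,\zeta\rangle\leq0\qquad\text{for } x\in S,\ \zeta\in\hat\Gamma .
\end{equation}

Let $\nu$ be the future unit normal, $B=d\nu$ the shape operator and $I\!I=I(B\cdot,\cdot)$, so that $\nabla d\sigma=I\,\sigma+I\!I\,\nu$. The surface is \emph{maximal} if $B$ is traceless; then $\Delta_I\sigma=2\sigma$. In this case the Codazzi equation says that $I\!I=\Re q$ for a holomorphic quadratic differential $q$. The principal curvatures are $\pm\lambda$ with $\lambda=|q|/I$, and the Gauss equation is $K_I=\lambda^2-1$. Writing locally $I=e^{2u}|dz|^2$ and $q=f\,dz^2$, it becomes
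\begin{equation}\label{eq:PDE}
\Delta u=e^{2u}-e^{-2u}|f|^2 .
\end{equation}
Conversely, by the fundamental theorem of surfaces, a solution of \eqref{eq:PDE} on a simply connected surface comes from a maximal immersion, unique up to isometry.

\subsection{Meromorphic quadratic differentials}
The elements $(h,q)$ of $\MQ_{\geq3}(\Sigma)$ are taken up to isotopy. A sequence converges if, for suitable uniformisations, the Fuchsian holonomies converge and the lifted differentials converge locally uniformly on $\h^2$. Let $\MQ(\nn)$ be the subspace where the pole orders are exactly $\nn=(n_1,\dots,n_N)$. By the Riemann--Roch theorem, it is a non-empty open subset of a vector bundle of complex rank $3g-3+\sum n_i$ over the Teichm\"uller space of $\Sigma$. Hence it is a manifold, and
\begin{equation}\label{eq:dim}
\dim_\R\MQ(\nn)=12g-12+2N+2\textstyle\sum n_i .
\end{equation}

\subsection{Crowns and light-like polygonal ends}\label{subsec:crowns}
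Call a representation $\pi_1(\Sigma)\to\PSL$ \emph{funnelled} if it is the holonomy of a complete hyperbolic metric on the oriented surface $\Sigma$ whose ends are all funnels. The conjugacy classes of such representations form a cell of dimension $6g-6+3N$, and any two of them are conjugate by an orientation-preserving homeomorphism of $S^1$. The limit set is a Cantor set. Its complementary intervals, or \emph{gaps}, correspond through their stabilisers to the maximal peripheral subgroups. We fix a peripheral element $\gamma_i$ going once around $p_i$, oriented so as to move the points of its gap in the positive direction.

Let $\mm=(m_1,\dots,m_N)$ with $m_i\geq1$. A point of $\Teich(\mm)$ is given, up to conjugation, by a funnelled representation $\rho_0$ and, for each $i$, a strictly increasing sequence $(\xi^i_j)_{j\in\Z}$ in the gap of $\gamma_i$ such that $\xi^i_{j+m_i}=\rho_0(\gamma_i)\xi^i_j$. The associated \emph{crowned hyperbolic surface} is the quotient of the interior of the convex hull of the orbits of these points. Its part beyond the closed geodesic of $\gamma_i$ is a \emph{crown} with $m_i$ boundary cusps, and has area $m_i\pi$. The space $\Teich(\mm)$ is a cell of dimension $6g-6+3N+\sum m_i$. The group $\Z^N$ acts on it freely and properly discontinuously by shifting the $N$ sequences; a shift by $m_i$ is the Dehn twist about the $i$-th crown.

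Given two points $(\rho_l,\xi)$ and $(\rho_r,\eta)$ of $\Teich(\mm)$, put $\rho=(\rho_l,\rho_r)$. The staircase
\begin{equation}\label{eq:stair}
\bigcup_{j\in\Z}\ \big([\xi^i_j,\xi^i_{j+1}]\times\{\eta^i_j\}\big)\cup\big(\{\xi^i_{j+1}\}\times[\eta^i_j,\eta^i_{j+1}]\big)
\end{equation}
and its $\rho$-translates are called \emph{light-like polygonal ends}. It has $2m_i$ vertices modulo $\rho(\gamma_i)$, and runs from the pair of repelling to the pair of attracting fixed points of $\rho(\gamma_i)$. Now take the graph of a homeomorphism conjugating $\rho_l$ to $\rho_r$. Over the limit set of $\rho_l$ this graph is $\Lambda_\rho$. Replacing it over each gap by the corresponding polygonal end, we get an achronal circle $\Gamma$, called a \emph{polygonal completion} of $\Lambda_\rho$ of type $\mm$. The polygonal ends are dense in $\Gamma$, so $\Gamma$ is the only achronal circle that contains them all.

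The domain of dependence of $\Gamma$ consists of the points $[x]\in\AdS_3$ such that $x^\perp$ misses $\Gamma$. Its quotient by $\rho$ is a GHM structure on $\Sigma\times\R$, which determines $(\rho,\Gamma)$ up to isometry (\cite{Barbot}, \cite{BKS}). As in \cite{Wild}, we identify the structure with the pair. Thus $\LP(\Sigma)$ is the space of all such pairs $(\rho,\Gamma)$ modulo $\PSL\times\PSL$, topologised by convergence of representations and Hausdorff convergence of curves. We write $\LP(\mm)$ for the subspace of pairs of type $\mm$.

\subsection{Four classical results}\label{subsec:tools}
\begin{enumerate}
\item \emph{Barriers} (\cite[Theorem 9]{Wan}). On a Riemann surface, let $I_-\leq I_+$ be locally Lipschitz conformal metrics that are a weak subsolution and a weak supersolution of \eqref{eq:PDE}. Then there is a smooth solution between them.
\item \emph{Omori's principle} (\cite{Omori}). Let $F$ be a smooth function, bounded above, on a complete manifold with sectional curvature bounded below. Then there are points $x_k$ with $F(x_k)\to\sup F$, $|\nabla F(x_k)|\leq1/k$ and $\Hess F(x_k)\leq1/k$.
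\item \emph{Huber's theorem} (\cite{Huber}). A complete oriented surface with $\int|K|<\infty$ is conformal to a closed Riemann surface minus finitely many points.
\item \emph{Osserman's lemma} (\cite[Lemma 9.6]{Osserman}). Let $\psi$ be holomorphic and nowhere zero for $R<|z|<\infty$. If $\int|\psi|\,|dz|=\infty$ along every path tending to infinity, then $\psi$ has at most a pole at infinity.
\end{enumerate}

\section{Construction of the maximal surface}\label{sec:surface}

\begin{prop}\label{prop:existence}
For $(h,q)\in\MQ_{\geq3}(\Sigma)$, Equation \eqref{eq:PDE} has a solution $I$ on $\Sigma$ such that $I\geq\max(h,|q|)$ everywhere and $I\leq C|q|$ near the punctures, for some constant $C$. Its lift is the only complete solution on $\tilde\Sigma$.
\end{prop}

\begin{proof}
The metric $h$ is a subsolution, and $|q|$ is a solution away from its zeros. So $\max(h,|q|)$ is a weak subsolution. Let $g_0$ be a smooth conformal metric equal to $|q|$ near the punctures. The functions $K_{g_0}$ and $|q|/g_0$ are bounded, and so is $h/g_0$, because the poles have order at least $2$. For $C$ large we therefore have
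\[
Cg_0\geq\max(h,|q|)\qquad\text{and}\qquad \frac{K_{g_0}}{C}\geq\Big(\frac{|q|}{Cg_0}\Big)^2-1 .
\]
The second inequality says that $Cg_0$ is a supersolution. This gives $I$, which is complete since $I\geq h$.

Let $I$ and $e^{2v}I$ be any two complete solutions on $\tilde\Sigma$. Then
\[
\Delta_Iv=e^{2v}-1+\lambda^2(1-e^{-2v}),
\]
so wherever $v>0$ the negative function $F=-e^{-v}$ satisfies
\[
e^{-v}\Delta_IF+|\nabla F|^2=e^{-2v}\Delta_Iv\geq1-e^{-2v}.
\]
Since $K_I\geq-1$, Omori's principle applies and excludes $\sup v>0$. Exchanging the two metrics gives $v=0$.
\end{proof}

\begin{lemma}\label{lm:strict}
If a complete maximal surface with $\lambda\leq1$ carries a faithful isometric action of $\pi_1(\Sigma)$, then $\lambda<1$.
\end{lemma}

\begin{proof}
Where $\lambda>0$ we have $\Delta_I\log\lambda=2(\lambda^2-1)\geq4\log\lambda$. By the strong maximum principle, either $\lambda<1$ or $\lambda\equiv1$. In the second case the surface is a Euclidean plane, whose isometry group is solvable and cannot contain $\pi_1(\Sigma)$.
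\end{proof}

\begin{proof}[Proof of Theorem A]
Existence and uniqueness follow from Proposition \ref{prop:existence} and the fundamental theorem of surfaces. The embedding is equivariant because $I$ and $q$ are invariant. Finally, $I\geq|q|$ means $\lambda\leq1$, and Lemma \ref{lm:strict} gives $\lambda<1$.
\end{proof}

\section{Description of the boundary at infinity}\label{sec:boundary}

\subsection{The image of the Gauss maps}
In this subsection $S$ is any complete maximal surface with $\lambda\leq1$, and $\Gamma$ is its boundary at infinity.

\begin{lemma}\label{lm:key}
Let $\zeta\in\hat\Gamma$, and put $a=-\langle\sigma,\zeta\rangle$ and $b=-\langle\nu,\zeta\rangle$. Then $|b|\leq a$ on $S$. Moreover $a>0$ and $|\nabla a|\leq\sqrt2\,a$.
\end{lemma}

\begin{proof}
We have $\zeta=a\sigma+b\nu-\nabla a$. As $\zeta$ is null and non-zero, $|\nabla a|^2=a^2+b^2>0$, so the last two assertions follow from the first. Also $\nabla b=B\nabla a$, hence $|\nabla b|\leq|\nabla a|$.

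The flow of the unit field $-\nabla a/|\nabla a|$ exists for all times, by completeness. Along it $\dot a=-|\nabla a|\leq-|b|$ and $|\dot b|\leq-\dot a$, so $|b|-a$ does not decrease. Suppose that $|b|-a=c>0$ at the starting point. Since $a\geq0$ by \eqref{eq:achronal}, we get $|b|\geq c$ and $\dot a\leq-c$ for all positive times. This contradicts $a\geq0$.
\end{proof}

The future unit time-like vectors in the Lie algebra of $\SU$ form a copy of $\h^2$, on which the group acts by conjugation. The centre of the disc is the vector $(0,i)$. The \emph{Gauss maps} of $S$ are
\[
G_l=\nu\sigma^{-1},\qquad G_r=\sigma^{-1}\nu\ :\ S\to\h^2 .
\]
They are equivariant under the left and the right factor of the isometry group respectively, and the isometry $\sigma(x)$ of $\h^2$ sends $G_r(x)$ to $G_l(x)$.

Given $x\in S$, we can \emph{normalise at $x$}, that is, apply an isometry so that $\sigma(x)=(0,1)$ is the identity matrix and $\nu(x)=(0,i)$. Then $G_l(x)=G_r(x)$ is the centre of the disc, and the tangent planes of $S$ and of $\h^2$ both consist of the off-diagonal matrices $e$. If $J$ is the complex structure of $S$, then $\nu e=Je=-e\nu$. Hence, at $x$,
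\begin{equation}\label{eq:dG}
dG_l=B-J,\qquad dG_r=B+J,\qquad \det(B\pm J)=1-\lambda^2=-K_I .
\end{equation}

For an arc $\alpha\subset\Gamma$ and a point $p\in\h^2$, let $\angle^l_p(\alpha)$ and $\angle^r_p(\alpha)$ be the visual angles at $p$ swept by the coordinates $\xi$ and $\eta$ along $\alpha$.

\begin{cor}\label{cor:angles}
For every $x\in S$ and every arc $\alpha\subset\Gamma$,
\[
\big|\angle^l_{G_l(x)}(\alpha)-\angle^r_{G_r(x)}(\alpha)\big|\leq\pi .
\]
\end{cor}

\begin{proof}
Normalise at $x$. For $\zeta=(e^{i\theta},e^{it})\in\hat\Gamma$, Lemma \ref{lm:key} reads $|\sin t|\leq\cos t$. So along $\Gamma$ the function $t$ stays in an interval of length $\pi/2$. By \eqref{eq:boundary}, the two angles are the increments of $\theta+t$ and $\theta-t$ along $\alpha$.
\end{proof}

The maximal horizontal segments of $\Gamma$ project to arcs of the first circle with disjoint interiors. Let $V_l\subset S^1$ be the complement of these interiors, and $\Omega_l\subset\h^2$ the interior of the convex hull of $V_l$. Equivalently,
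\[
\Omega_l=\{p\in\h^2\mid \angle^l_p(\alpha)<\pi\text{ for every maximal horizontal segment }\alpha\subset\Gamma\}.
\]
Define $V_r$ and $\Omega_r$ in the same way from the vertical segments.

\begin{prop}\label{prop:gauss}
If $\lambda<1$, then $G_l:S\to\Omega_l$ and $G_r:S\to\Omega_r$ are orientation-preserving diffeomorphisms.
\end{prop}

\begin{proof}
We treat $G_l$; the other case is symmetric. By \eqref{eq:dG} it is an orientation-preserving local diffeomorphism. If $\alpha$ is horizontal, Corollary \ref{cor:angles} puts $G_l(S)$ in the closed half-plane $\{p\mid\angle^l_p(\alpha)\leq\pi\}$. Being open, $G_l(S)$ lies in the interior of this half-plane. Thus $G_l(S)\subset\Omega_l$.

As $\Omega_l$ is convex, it remains to show that $G_l:S\to\Omega_l$ is proper. Let $x_k$ diverge in $S$, with $G_l(x_k)\to p\in\h^2$. Since $\sigma(x_k)$ diverges in $\SU$ and sends $G_r(x_k)$ to $G_l(x_k)$, a subsequence of $G_r(x_k)$ tends to a point $\eta_0\in S^1$. Let $U$ be a small closed arc centred at $\eta_0$, and consider the arc $\alpha_U=\Gamma\cap(S^1\times U)$. Then $\angle^r_{G_r(x_k)}(\alpha_U)\to2\pi$, so Corollary \ref{cor:angles} gives $\angle^l_p(\alpha_U)\geq\pi$. Shrinking $U$, we find that $\alpha=\Gamma\cap(S^1\times\{\eta_0\})$ is a horizontal segment with $\angle^l_p(\alpha)\geq\pi$. Hence $p\notin\Omega_l$.
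\end{proof}

\subsection{The total angle of an end}
Consider an annular end of a surface with $K\leq0$, and a closed neighbourhood $E\cong S^1\times[0,\infty)$ of it. The metric need not be complete. We call
\[
\Theta=-\int_EK\,dA-\int_{\partial E}\kappa\,ds\ \in(-\infty,+\infty]
\]
the \emph{total angle} of the end, where $\kappa$ is the geodesic curvature towards $E$. By the Gauss--Bonnet formula on annuli, $\Theta$ does not depend on $E$.

Suppose that $E=\{|z|\geq1\}$ with metric $e^{2u}|dz|^2$, and let $\bar u(s)$ be the mean of $u$ on the circle $|z|=e^s$. Since $\Delta u\geq0$, the function $\bar u$ is convex. The two terms of $\Theta$ are $2\pi(\bar u'(\infty)-\bar u'(0))$ and $2\pi(1+\bar u'(0))$. Therefore
\begin{equation}\label{eq:slope}
\Theta=2\pi(1+\beta),\qquad\text{where }\beta=\lim_{s\to\infty}\bar u(s)/s .
\end{equation}

\begin{lemma}\label{lm:angle}
Let $S$ be a complete maximal surface with $\lambda<1$, on which $\pi_1(\Sigma)$ acts freely and properly discontinuously through $\rho$. The diffeomorphism
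\[
X=S/\rho(\pi_1(\Sigma))\longrightarrow Y_l=\Omega_l/\rho_l(\pi_1(\Sigma))
\]
induced by $G_l$ preserves the total angle of each end. The same holds for $G_r$.
\end{lemma}

\begin{proof}
By \eqref{eq:dG}, the hyperbolic area form pulls back to $-K_I\,dA_I$, so the curvature terms agree.

The bundle isometry $TS\to G_l^*T\h^2$ given by $e\mapsto e\sigma^{-1}$ preserves the Levi-Civita connections. Indeed, at a normalised point $d(e\sigma^{-1})=de-e\,d\sigma$, and the matrix $e\,d\sigma$ is diagonal, hence orthogonal to the tangent plane. Under this identification $dG_l=B-J$. So the total geodesic curvatures of a closed curve $c$ in $X$ and of its image are the total rotations of $\dot c$ and of $(B-J)\dot c$ with respect to one parallel frame along $c$. These are equal, because $(sB-J)\dot c$, for $0\leq s\leq1$, is a homotopy from $-J\dot c$ to $(B-J)\dot c$ through nowhere zero fields along the closed curve. For $G_r$ use $e\mapsto\sigma^{-1}e$ and $B+J$.
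\end{proof}

\subsection{Light-like polygonal ends}

\begin{proof}[Proof of Theorem B]
Let $S=\sigma(\tilde\Sigma)$. In a coordinate with $p_i$ at infinity, Proposition \ref{prop:existence} gives $2u=(n_i-4)\log|z|+O(1)$. By \eqref{eq:slope} and Lemma \ref{lm:angle}, the $i$-th end of $Y_l\cong\Sigma$ has total angle
\begin{equation}\label{eq:count}
\Theta=(n_i-2)\pi>0 .
\end{equation}

We now compute this angle in hyperbolic terms. By Proposition \ref{prop:gauss}, $\rho_l$ acts freely and properly discontinuously on $\Omega_l$, so it is discrete and faithful. The closed invariant set $V_l$ contains the limit set. Hence $Y_l$ contains the interior of the convex core of $\hat Y=\h^2/\rho_l(\pi_1(\Sigma))$. By convexity, it meets each ray leaving the core orthogonally in an initial segment. So the ends of $Y_l$ correspond to those of $\hat Y$, and there are three cases.
\begin{itemize}
\item The end of $\hat Y$ is a cusp. Then $\Theta=0$.
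\item It is a funnel whose gap misses $V_l$. Then $Y_l$ stops at the closed geodesic, and again $\Theta=0$.
\item It is a funnel whose gap contains $m$ points of $V_l$ modulo its stabiliser, with $1\leq m\leq\infty$. Take $E$ bounded by the closed geodesic, so that $\Theta$ is the area of $E$. If $m$ is finite, $E$ is a crown and $\Theta=m\pi$. Otherwise $E$ contains crowns with arbitrarily many cusps, and $\Theta=\infty$.
\end{itemize}
By \eqref{eq:count}, only the last case occurs, with $m=m_i=n_i-2$. Thus $\rho_l$ is funnelled and $Y_l$ is a crowned surface of type $\mm$. The same argument applies to $\rho_r$ and $Y_r$.

Let $(\xi_j)_{j\in\Z}$ be the points of $V_l$ in the gap of $\gamma_i$, in increasing order. By definition of $V_l$, the curve $\Gamma$ has maximal horizontal segments $[\xi_j,\xi_{j+1}]\times\{\eta_j\}$, and by invariance $\eta_{j+m_i}=\rho_r(\gamma_i)\eta_j$. Maximality gives $\eta_j\neq\eta_{j+1}$, and by monotonicity consecutive segments are joined by the maximal vertical segment $\{\xi_{j+1}\}\times[\eta_j,\eta_{j+1}]$. The $\eta_j$ are therefore consecutive isolated points of $V_r$. They lie in a single gap of $\rho_r$, which is invariant under $\gamma_i$. So $\Gamma$ contains a polygonal end \eqref{eq:stair} for each $i$, together with its translates. By Section \ref{subsec:crowns}, $\Gamma$ is a polygonal completion of $\Lambda_\rho$ of type $\mm$.
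\end{proof}

\section{Parameterisation of wild anti-de Sitter structures}\label{sec:para}

Theorems A and B define the map $\Psi(h,q)=(\rho,\Gamma)$, and show that
\begin{equation}\label{eq:strata}
\Psi^{-1}(\LP(\mm))=\MQ(\nn),\qquad n_i=m_i+2 .
\end{equation}

\begin{prop}\label{prop:injective}
Distinct points of $\MQ_{\geq3}(\Sigma)$ have distinct images under $\Psi$.
\end{prop}

\begin{proof}
The maximal surface and the action of $\rho$ on it determine $(h,q)$ up to isotopy. So it suffices to show that two complete maximal surfaces $S$ and $S'$ with $\lambda\leq1$ and the same boundary coincide. Lift them to the quadric so that they have the same $\hat\Gamma$, and let $F(x,y)=\langle x,y\rangle$ on $S\times S'$.

Fix $x\in S$. By Lemma \ref{lm:key}, $\langle x,\cdot\rangle<0$ on $\hat\Gamma$, so $F(x,\cdot)$ is negative outside a compact subset of $S'$. It has no positive maximum because $\Delta_yF=2F$. Hence $F\leq0$.

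The orthogonal projection $T_xS\to T_yS'$ does not decrease lengths, since the orthogonal complement of $T_yS'$ in $\R^{2,2}$ is negative definite. Its singular value decomposition gives orthonormal bases $(e_1,e_2)$ and $(e_1',e_2')$ with $\langle e_j,e_j'\rangle\geq1$. For $v_j=(e_j,e_j')$ we get
\[
\sum_{j}\Hess F(v_j,v_j)=\Delta_xF+\Delta_yF+2\sum_j\langle e_j,e_j'\rangle\geq4F+4 .
\]
Omori's principle on $S\times S'$ now yields $F\leq-1$. By \eqref{eq:product} with $d=0$, the points of $S$ and $S'$ over any given point of $D$ are equal.
\end{proof}

\begin{prop}\label{prop:continuous}
If $(h_k,q_k)\to(h,q)$, then $\Psi(h_k,q_k)\to\Psi(h,q)$.
\end{prop}

\begin{proof}
Lift everything to $\h^2$, whose metric we denote by $h$. On a relatively compact disc $U$ we have $|q_k|\leq Mh\leq Mh_U$, where $h_U$ is the Poincar\'e metric of $U$ and $M$ is independent of $k$. Then $(1+M)h_U$ is a supersolution of \eqref{eq:PDE} that blows up along $\partial U$. The maximum principle gives
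\[
h\leq I_k\leq(1+M)h_U\qquad\text{on }U.
\]
By elliptic estimates, every subsequence of $(I_k)$ has a smooth local limit. This limit is a solution for $q$ and dominates $h$, so it equals $I$ by Proposition \ref{prop:existence}.

Fixing an initial frame, we deduce that $\sigma_k\to\sigma$ smoothly on compact sets. Then $\rho_k\to\rho$, because $\rho_k(\gamma)$ is the isometry that carries the frame at a base point to the frame at its $\gamma$-translate. The $1$-Lipschitz functions $t_k$ defining the surfaces converge pointwise on $D$, hence uniformly on $\overline D$. Thus $\Gamma_k\to\Gamma$.
\end{proof}

The next lemma is a converse to \eqref{eq:count}. Its first half is the classical argument for minimal surfaces of finite total curvature (\cite[\S 9]{Osserman}).

\begin{lemma}\label{lm:pole}
Let $I=e^{2u}|dz|^2$ be a solution of \eqref{eq:PDE} on $\{|z|\geq1\}$, complete at infinity, with $\lambda\leq1$ and $0<\Theta<\infty$. Then $q$ has a pole of order $2+\Theta/\pi$ at infinity.
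\end{lemma}

\begin{proof}
The measure $\mu=\frac1{2\pi}\Delta u\,dx\,dy$ is positive and finite. Its potential
\[
P(z)=\int\log|1-z/w|\,d\mu(w)
\]
is bounded above by a multiple of $\log(1+|z|)$. The function $u-P$ is harmonic for $|z|>1$, so it equals $c\log|z|+\Re H$ with $H$ holomorphic. Hence $e^u\leq|z^Me^H|$ for some integer $M$ and all large $|z|$. By completeness and Osserman's lemma, $z^Me^H$ has at most a pole at infinity. So does $f$, because $|f|\leq e^{2u}$.

Let $d$ be the degree of $f$ at infinity, with $d=-\infty$ if $f=0$, and let $\beta>-1$ be as in \eqref{eq:slope}. Averaging $\log|f|\leq2u$ over circles gives $d\leq2\beta$. Suppose that $d<2\beta$. Since $\Delta u\geq e^{2u}-|f|$, Jensen's inequality shows that the mean of $\Delta u$ on $|z|=R$ is at least $R^{2\beta+o(1)}$. As $\beta>-1$, this contradicts the finiteness of $\mu$. So the pole of $q$ has order $d+4=2\beta+4=2+\Theta/\pi$.
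\end{proof}

\begin{prop}\label{prop:proper}
If $\Psi(h_k,q_k)\to(\rho,\Gamma)$ in $\LP(\Sigma)$, then a subsequence of $(h_k,q_k)$ converges to a point $(h,q)$ with $\Psi(h,q)=(\rho,\Gamma)$.
\end{prop}

\begin{proof}
Choose representatives $(\rho_k,\Gamma_k)\to(\rho,\Gamma)$, and let $S_k$ be the maximal surfaces. We pass to subsequences freely.

\emph{The limit surface.} The $1$-Lipschitz functions $t_k$ defining $S_k$ converge uniformly on $\overline D$, and the graph $S$ of the limit has boundary $\Gamma$. Two horizontal segments at different heights span $\R^{2,2}$, so $\hat\Gamma$ contains a basis $\zeta^1,\dots,\zeta^4$. Pick $\zeta^j_k\in\hat\Gamma_k$ with $\zeta^j_k\to\zeta^j$. By Lemma \ref{lm:key},
\[
|\langle\nu_k,\zeta_k^j\rangle|\leq|\langle\sigma_k,\zeta_k^j\rangle| .
\]
So over each compact subset of $D$ the normals are bounded, that is, the graphs are uniformly space-like. Since $\lambda_k\leq1$, the $t_k$ are locally bounded in $C^2$. By Schauder estimates they converge smoothly, and $S$ is a $\rho$-invariant maximal surface with $\lambda\leq1$. The function $a=\sum_j|\langle\sigma,\zeta^j\rangle|$ is the restriction of a norm, hence positive and proper on $S$. It inherits from Lemma \ref{lm:key} the bound $|\nabla\log a|\leq\sqrt2$. Therefore $S$ is complete, and $\lambda<1$ by Lemma \ref{lm:strict}.

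\emph{Its embedding data.} Let $\mm$ be the type of $\Gamma$. By construction of $\Gamma$, the quotient $Y_l=\Omega_l/\rho_l(\pi_1(\Sigma))$ is a crowned surface of type $\mm$. By Proposition \ref{prop:gauss}, the action of $\rho$ on $S$ is free and properly discontinuous, with quotient $X\cong Y_l\cong\Sigma$. By Lemma \ref{lm:angle}, the $i$-th end of $X$ has total angle $m_i\pi$. In particular $X$ has finite total curvature, so its ends are conformally punctured discs by Huber's theorem. By Lemma \ref{lm:pole}, its quadratic differential $q$ has poles of orders $m_i+2$. If $h$ is the hyperbolic metric of $X$, the uniqueness in Theorem A gives $\Psi(h,q)=(\rho,\Gamma)$.

\emph{Convergence.} The maps $\phi_k=\sigma_k^{-1}:S_k\to\h^2$ are conformal, and $1$-Lipschitz because $I_k\geq h_k$. Choose the uniformisations so that $\phi_k$ sends the point over the centre of $D$ to $0$. Then $\phi_k$ converges to a holomorphic map $\phi:S\to\h^2$. The holonomy $j_k$ of $h_k$ satisfies $j_k(\gamma)\circ\phi_k=\phi_k\circ\rho_k(\gamma)$, so it is bounded and converges too. Its limit is the holonomy of a finite-area metric $h'$ on $\Sigma$, since Teichm\"uller space is closed in the character variety. Now $\phi$ descends to a holomorphic map $(\Sigma,h)\to(\Sigma,h')$ that induces the identity on $\pi_1(\Sigma)$. Its extension to the closed surfaces sends each $p_i$ to $p_i$ with multiplicity one, so it has degree one. Thus $\phi$ is a biholomorphism, $\sigma_k\to\phi^{-1}$ smoothly on compact sets, and $(h_k,q_k)\to(h,q)$.
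\end{proof}

\subsection{Parameterisation by pairs of crowned surfaces}

\begin{prop}\label{prop:crowns}
The construction of Section \ref{subsec:crowns} induces a homeomorphism $(\Teich(\mm)\times\Teich(\mm))/\Z^N\to\LP(\mm)$.
\end{prop}

\begin{proof}
The map is onto by definition. It is injective because a staircase \eqref{eq:stair} determines its two sequences up to a common shift. Suppose that the crowned surfaces converge. By the Arzel\`a--Ascoli theorem, any Hausdorff limit of the curves is an achronal circle. It contains the limiting polygonal ends, so it is the corresponding completion. This proves continuity.

Conversely, let $(\rho_k,\Gamma_k)\to(\rho,\Gamma)$ in $\LP(\mm)$, and fix $i$. Label the $i$-th staircase of $\Gamma_k$ so that its point $\xi^i_0$ stays in a compact subset of the gap of $\rho_l(\gamma_i)$. Along a subsequence all its vertices converge. The limit is a $\rho(\gamma_i)$-invariant chain in $\Gamma$ lying over this gap, with $2m_i$ possibly degenerate segments per period. It is therefore the $i$-th staircase of $\Gamma$. As the latter has exactly $2m_i$ segments per period, none of the segments degenerates. So the labelled sequences converge to a labelling of this staircase, and the inverse is continuous.
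\end{proof}

\begin{proof}[Proof of Theorem C]
By Propositions \ref{prop:injective}, \ref{prop:continuous} and \ref{prop:proper}, $\Psi$ is a homeomorphism onto a closed subset of $\LP(\Sigma)$. By \eqref{eq:strata}, the non-empty set $\Psi(\MQ(\nn))$ is closed in $\LP(\mm)$. By Proposition \ref{prop:crowns}, $\LP(\mm)$ is a connected manifold of dimension $2(6g-6+3N+\sum m_i)$, which equals \eqref{eq:dim}. So $\Psi(\MQ(\nn))$ is also open, by invariance of domain, and is the whole of $\LP(\mm)$. This holds for every $\mm$, and both assertions follow.
\end{proof}

\end{document}
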